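\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Proof}{\medskip\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Particles and the Reiner--Stanton differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sort the paths counted by a Gaussian polynomial according to their particle content, and use the resulting constant-sign expression to bound the growth of its coefficients from below. This proves the conjecture of Stanley and Zanello on symmetric differences of Gaussian polynomials. Together with a uniform estimate, it shows that the 1998 unimodality conjecture of Reiner and Stanton has only finitely many exceptions.
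\end{abstract}

\maketitle

\section{Introduction}

The Gaussian polynomial $G_{u,c}=\gauss{u+c}{u}$ counts the lattice paths in a $u\times c$ rectangle. It is also the character of the $SL_2$-module $\mathrm{Sym}^u\mathrm{Sym}^c\,\mathbb C^2$, and its coefficients are therefore symmetric and unimodal \cite{sylvester}. To ask whether one such module contains another is to ask whether the difference of two Gaussian polynomials, shifted to have the same centre, is again non-negative and unimodal.

The differences that concern us are
\begin{equation}\label{FDef}
F_{k,L,d}=G_{k,L}-q^{\sigma}G_{k-2,d},\qquad
\sigma=\tfrac12\bigl(kL-(k-2)d\bigr).
\end{equation}
Reiner and Stanton \cite{rs} treated $d=L+2$ and $d=L$, under parity conditions, using symplectic and orthogonal Lie algebras. They conjectured that the first of these results extends to $d=L+4r-2$. Stanley and Zanello \cite{sz} then conjectured that, for $k\ge5$ and large $L$, every shift $\sigma$ other than $1$ gives a non-negative unimodal difference\footnote{Both conjectures are stated in Section \ref{ConjSec}. The parameters $m$ and $b$ of \cite{sz} are our $k+L$ and $k-2+d$.}.

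Stanley and Zanello settled both questions for $k\le5$. In doing so they found one counterexample to the Reiner--Stanton conjecture, at $k=L=3$. For larger $k$, Chen and Jia \cite{cj} studied the differences by means of semi-invariants, and a recent theorem of Raicu, Sam, Weyman and Yang \cite{rswy,ggs} covers the case where $\sigma=0$ and $k-2$ divides $L$. To our knowledge, both conjectures have remained open for every $k\ge6$.

In this work, we prove the Stanley--Zanello conjecture for all $k$ (Theorem \ref{FixedThm}). We also prove the Reiner--Stanton conjecture for all $k$ beyond an absolute constant, and show that it has finitely many exceptions altogether (Theorem \ref{RSThm}). We have not computed the constants involved, and so we do not decide whether the known exception is the only one.

Our approach has a parallel in the method by which Foda and Welsh proved Melzer's identities \cite{fw}. They build paths by repeatedly inserting particles and moving them. Each wave of particles contributes a Gaussian polynomial, and the outcome is a constant-sign expression governed by an $\mathbf{mn}$-system. The merit of such an expression, for our purposes, is that any of its terms may be discarded.

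For $G_{u,c}$ itself, the constant-sign expression is due to O'Hara \cite{ohara} and Zeilberger \cite{zeilberger}. It was already the tool of \cite{sz}, where its terms are evaluated and compared one by one. We evaluate none of them. We keep only two particle contents, iterate the resulting recursion a number of times proportional to $L$, and count what it produces. This turns out to exceed what is needed by a factor of order $L$.

That argument applies to each $k$ separately. To deal with all large $k$ at once, we use the saddle point method, which was applied to single Gaussian polynomials in \cite{takacs,mpp}. We need estimates that are uniform from the tail to the centre, and we prove them here.

\subsection{Outline of paper}

In Section \ref{CombSec}, we restate the problem as an inequality between numbers of {\sl strings}, and verify it for small weights. Section \ref{PartSec} describes the particles and derives our lower bound, Lemma \ref{CountLem}. The Stanley--Zanello conjecture follows in Section \ref{FixedSec}. Large $k$ is the subject of Section \ref{LargeSec}. In Section \ref{RSSec}, the two results are combined and applied to the Reiner--Stanton conjecture.

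\section{Combinatorics of Gaussian polynomials}\label{CombSec}

\subsection{Strings}

Let $[n]_q=1+q+\cdots+q^{n-1}$. For $u,c\ge0$, we have
\begin{equation}\label{GDef}
G_{u,c}=G_{c,u}=\prod_{j=1}^u\frac{1-q^{c+j}}{1-q^j},
\end{equation}
and we set $G_{u,c}=0$ if an index is negative.

We call $q^w[x+1]_q$ the {\em string} of {\em weight} $w$ and {\em span} $x$. A symmetric polynomial is non-negative and unimodal if and only if it is a sum of strings with a common centre. The product of two strings of spans $y$ and $s$ is a sum of strings with a common centre, one of each span $|y-s|,|y-s|+2,\ldots,y+s$.

Let $P_{u,c}(w)$ be the number of strings of weight $w$ in $G_{u,c}$. It is the coefficient of $q^w$ in $(1-q)G_{u,c}$ if $0\le w\le uc/2$, and is zero otherwise. The number of strings of span $x$ is
$$
M_{u,c}(x)=P_{u,c}\bigl(\tfrac12(uc-x)\bigr),\qquad x\equiv uc \pmod 2 .
$$
For example, $M_{1,c}(x)=\delta_{x,c}$. Also $M_{2,c}(x)=1$ if $0\le x\le2c$ and $x\equiv2c\pmod4$, and $M_{2,c}(x)=0$ otherwise.

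\begin{lemma}\label{MultLem}
If $P_{u,c'}(w')>0$, then $P_{u,c+c'}(w+w')\ge P_{u,c}(w)$ for all $c$ and $w$.
\end{lemma}

\Proof By the Cayley--Sylvester theorem \cite{sylvester} (see also \cite{cj}), $P_{u,c}(w)$ is the dimension of the space of semi-invariants of degree $c$ and weight $w$ of a binary form of order $u$. The semi-invariants form a subring of a polynomial ring, so multiplication by a non-zero one is injective.
\cqfd

\subsection{The two conjectures}\label{ConjSec}

We call $(k,L,d)$ {\em admissible} if $k\ge5$, $L,d\ge0$, and the shift $\sigma$ in (\ref{FDef}) is a non-negative integer. Both terms of $F_{k,L,d}$ are then symmetric about $kL/2$. Hence $F_{k,L,d}$ is non-negative and unimodal if and only if
\begin{equation}\label{Goal}
P_{k,L}(w)\ge P_{k-2,d}(w-\sigma)
\end{equation}
for $0\le w\le kL/2$.

\begin{conjecture}[{\cite[Conjecture 9]{rs}}]\label{RSConj}
Let $k+L$ be even, $r\ge0$ and $d=L+4r-2$, and suppose that $\sigma=L-(2r-1)(k-2)\ge0$. Then $F_{k,L,d}$ is non-negative and unimodal.
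\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.1(iv)]{sz}}]\label{SZConj}
For each $k\ge5$ and all sufficiently large $L$, the polynomial $F_{k,L,d}$ is non-negative and unimodal whenever $(k,L,d)$ is admissible and $\sigma\ne1$.
\end{conjecture}

The value $\sigma=1$ has to be excluded, because then $F_{k,L,d}=1+0q+q^2+\cdots$ for large $L$. The other parts of \cite[Conjecture 1.1]{sz} concern $k\le4$, and are proved there.

\subsection{Small weights}

Let $N_u(w)$ be the number of partitions of $w$ into parts from $\{2,3,\ldots,u\}$.

\begin{lemma}\label{SmallLem}
If $u\ge2$, then $P_{u,c}(w)\le N_u(w)$, with equality for $w\le c$. If $(k,L,d)$ is admissible and $\sigma\ne1$, then (\ref{Goal}) holds for $w\le L$.
\end{lemma}

\Proof The equality follows from (\ref{GDef}). Since $P_{u,1}(0)=1$, Lemma \ref{MultLem} shows that $P_{u,c}(w)$ is non-decreasing in $c$, which gives the inequality. If $\sigma\ne1$, fix a partition of $\sigma$ into parts $2$ and $3$. Adjoining it shows that $N_{k-2}(w-\sigma)\le N_k(w)$, and the last statement follows.
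\cqfd

\section{Particles}\label{PartSec}

\subsection{Particle content}

We regard $G_{u,c}$ as the generating function of paths $(f_0,f_1,\ldots,f_c)$ with non-negative integer heights of sum $u$, each path having weight $\sum_i if_i$. An isolated particle of charge $j$ is a pair of adjacent heights of sum $j$. It moves by passing one unit from the left height to the right height, which raises the weight by one\footnote{This picture is Warnaar's \cite{warnaar}. Kirillov \cite{kirillov} derives (\ref{KOH}) from rigged configurations. We need only the identity itself.}.

A {\em particle content} is a sequence $\mathbf n=(n_1,n_2,\ldots)$ of non-negative integers with $\sum_j jn_j=u$, where $n_j$ is the number of particles of charge $j$. Each of these has
\begin{equation}\label{MN}
m_j=j(c+2)-2\sum_{l\ge1}\min(j,l)\,n_l
\end{equation}
moves available. These numbers satisfy $m_{j-1}+m_{j+1}=2m_j+2n_j$, which is the $\mathbf{mn}$-system of \cite[Appendix A]{fw} with different boundary conditions. As in \cite{fw}, the moves of a wave of $n_j$ particles are indexed by the partitions in an $n_j\times m_j$ rectangle. The theorem of O'Hara and Zeilberger \cite{ohara,zeilberger} states that
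\begin{equation}\label{KOH}
G_{u,c}=\sum_{\mathbf n}q^{\sum_{j,l}\min(j,l)n_jn_l-u}\prod_{j\ge1}G_{n_j,m_j},
\end{equation}
where the sum is over the contents for which every $m_j\ge0$. By (\ref{MN}), every term is symmetric about $uc/2$. Thus the strings of the individual terms together make up the strings of $G_{u,c}$.

A first consequence is that large shifts need not be considered (compare \cite[Theorem 2.3]{sz}).

\begin{lemma}\label{ShiftLem}
If $u\ge2$, then $M_{u,c+4}(x)\ge M_{u,c}(x)$.
\end{lemma}

\Proof Apply (\ref{KOH}) to $G_{4,u}$, and take two particles of charge $2$. Then $m_1=u-2$ and $m_2=2u-4$, and the term is $q^4G_{2,2u-4}$. It contains a string of span $0$. Hence $P_{u,4}(2u)>0$, and Lemma \ref{MultLem} applies.
\cqfd

\subsection{A wave and one heavy particle}

We now discard all but two terms of (\ref{KOH}).

\begin{lemma}\label{WaveLem}
Let $u\ge3$, $x\ge0$ and $x\equiv uc\pmod2$. For $j\ge0$, set
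$$
c_j=c-2u+4-j(2u-2),\qquad s_j=2c_j+2u-4 .
$$
Then
\begin{equation}\label{Wave}
M_{u,c}(x)\ \ge\ \sum_{j:\,c_j\ge0}\ \ \sum_{\substack{|s_j-x|\le y\le s_j+x\\ y\equiv x\ (\mathrm{mod}\ 2)}}M_{u-2,c_j}(y).
\end{equation}
\end{lemma}

\Proof We may assume that $c_0\ge0$. For the content $(u-2,1,0,\ldots)$, we have $m_1=c_0$ and $m_2=s_0$. Up to a power of $q$, its term is $[s_0+1]_q\,G_{u-2,c_0}$. By the product rule for strings, the number of its strings of span $x$ is the $j=0$ term of (\ref{Wave}).

For the content $(u,0,0,\ldots)$, we have $m_1=c-2u+2$. This content contributes $M_{u,c-2u+2}(x)$ strings of span $x$. Applying the same argument to that number, and continuing, gives the terms with $j\ge1$.
\cqfd

\subsection{Counting strings}

\begin{lemma}\label{CountLem}
Let $u\ge3$ and $0<\varepsilon\le\frac12$. There is a $\kappa=\kappa(u,\varepsilon)>0$ such that, for all sufficiently large $c$ and all $x\equiv uc\pmod2$:
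\begin{itemize}
\item $M_{u,c}(x)\ge\kappa c^{u-2}$, if $\varepsilon c\le x\le(u-\varepsilon)c$;
\item $M_{u,c}(x)\ge\kappa c^{u-3}$, if $u\ge5$ and $0\le x\le(u-\varepsilon)c$.
\end{itemize}
\end{lemma}

\Proof We prove the first statement by induction on $u$. If $u=3$, then $c_j=c-2-4j$ and $s_j=2c_j+2$. The inner sum in (\ref{Wave}) equals $1$ when $c_j+2\le x\le3c_j+2$. So $M_{3,c}(x)$ is at least the number of integers congruent to $c-2$ modulo $4$ between $(x-2)/3$ and $\min(x,c)-2$. This interval has length at least $\varepsilon c/3-2$, as required.

Now let $u\ge4$, and put $\xi=x/c$. The interval $[\,|2-\xi|,\ \min(2+\xi,u-2)\,]$ has length
$$
\min(2\xi,\ 4,\ u-4+\xi,\ u-\xi)\ge\varepsilon .
$$
Let $I$ be its middle third. If $0\le j\le\delta c$ and $c$ is large, then $|c_j/c-1|\le3u\delta$ and $|s_j/c-2|\le6u\delta$. Choose $\delta>0$ small in terms of $u$ and $\varepsilon$. Then, for each such $j$, every $y\equiv x\pmod2$ with $y/c\in I$ occurs in the inner sum of (\ref{Wave}), and satisfies
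$$
\varepsilon/4\le y/c_j\le u-2-\varepsilon/4 .
$$
There are at least $\varepsilon c/7$ such $y$. If $u=4$, every second one contributes $1$. If $u\ge5$, each contributes at least a constant multiple of $c^{u-4}$, by induction. Summing over $y$ and $j$ proves the first statement.

For the second, we may now assume that $x\le c/2$. For each $j\le\delta c$, keep only the term $y=s_j+x$. If $\delta$ is small, then $2\le y/c_j\le11/4$. Since $u-2\ge3$, the first statement bounds this term below by a constant multiple of $c^{u-4}$. It remains to sum over $j$.
\cqfd

\section{Fixed $k$}\label{FixedSec}

\begin{theorem}\label{FixedThm}
Conjecture \ref{SZConj} is true.
\end{theorem}

\Proof Fix $k\ge5$. By Lemma \ref{SmallLem}, we need to prove (\ref{Goal}) only for $L<w\le kL/2$. The span $x=kL-2w$ then lies between $0$ and $(k-2)L$. For large $L$, Lemma \ref{CountLem} gives
$$
P_{k,L}(w)\ge\kappa L^{k-3},
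$$
where $\kappa$ depends only on $k$. On the other hand, a partition counted by $N_{k-2}(w-\sigma)$ is determined by the multiplicities of the $k-4$ parts $3,\ldots,k-2$. By Lemma \ref{SmallLem},
$$
P_{k-2,d}(w-\sigma)\le N_{k-2}(w-\sigma)\le(kL)^{k-4}.
$$
So (\ref{Goal}) holds for all large $L$, uniformly in $d$ and $w$.
\cqfd

\section{Large $k$}\label{LargeSec}

\subsection{Notation}

Write $a=k-2$. Until Theorem \ref{LargeThm}, we assume that $(k,L,d)$ is admissible, that $k$ exceeds a suitable absolute constant, and that
\begin{equation}\label{Range}
L\ge a,\qquad 2\le\sigma\le2a+1 .
\end{equation}
Since $d-L=2(L-\sigma)/a$, this gives $L-2\le d\le2L$. In particular, $k+L$ and $a+d$ are at most $4L$.

The letters $C$ and $\gamma$ denote positive absolute constants, whose values may change. The constants implied by $\asymp$ and $O$ are also absolute, and $o(1)$ tends to zero as $k\to\infty$, uniformly in all other parameters.

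Put $q=e^{-z}$ and $z=t+\ii\theta$, where $0\le t\le2k^{-1/2}$ and $|\theta|\le\pi$. Define
$$
W_{u,c}(z)=e^{ucz/2}G_{u,c}=\prod_{j=1}^u\frac{\sinh((c+j)z/2)}{\sinh(jz/2)},
\qquad H=W_{k,L}-W_{a,d}.
$$
These are even entire functions of $z$, and $H=e^{kLz/2}F_{k,L,d}$. We also set
$$
\tau=t+\frac1L,\qquad \nu=\frac{k}{1+k\tau},\qquad \theta_0=\tau\nu^{-2/5}.
$$
Note that $\sqrt k/3\le\nu\le k$. If $0\le v\le4L$ and $|\theta|\le\theta_0$, then $vz$ lies in the region
$$
\mathcal D=\{x:\ \Re x\ge0,\ |\Im x|\le1+\Re x\}.
$$
The functions $\Phi(x)=(x/2)^2/\sinh^2(x/2)$ and $\chi(x)=x/(e^x-1)$ are analytic on $\mathcal D$, and are positive and decreasing for $x\ge0$. On $\mathcal D$, they satisfy
\begin{equation}\label{Decay}
|\Phi(x)|+|x\Phi'(x)|\le Ce^{-\Re x/2},\qquad |\chi'(x)|\le C\chi(\Re x).
\end{equation}

\subsection{Away from the positive axis}

The first lemma holds for all $u\ge1$, $c\ge0$ and $|q|\le1$.

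\begin{lemma}\label{CircleLem}
Let $p=[c+1]_{|q|}$ and $\beta=|[c+1]_q|/p$. Then
$$
|G_{u,c}(q)|\le\Bigl(\frac{u+\beta^2p}{u+p}\Bigr)^{u/2}G_{u,c}(|q|).
$$
\end{lemma}

\Proof By the $q$-binomial theorem, $\sum_uG_{u,c}\,y^u=\exp\sum_{r\ge1}[c+1]_{q^r}y^r/r$. Let $p_r=[c+1]_{|q|^r}$, so that $p=p_1\ge p_2\ge\cdots$. Define $h_u(s)$ by
$$
\sum_{u\ge0} h_u(s)y^u=\exp\Bigl(spy+\sum_{r\ge2}p_ry^r/r\Bigr).
$$
Then $|G_{u,c}(q)|\le h_u(\beta)$, $G_{u,c}(|q|)=h_u(1)$ and $h_u'=ph_{u-1}$. Differentiating in $y$ gives
$$
uh_u=sp\,h_{u-1}+\sum_{r=2}^up_rh_{u-r}.
$$
For $0<s\le1$, the same formula with $u-1$ in place of $u$ shows that $(u-1)h_{u-1}\ge s\sum_{r=2}^up_rh_{u-r}$. Hence $uh_u\le(sp+u/s)h_{u-1}$, that is,
$$
\frac{h_u'(s)}{h_u(s)}\ge\frac{usp}{u+s^2p}.
$$
Integrating from $\beta$ to $1$ proves the lemma.
\cqfd

\begin{lemma}\label{TailLem}
If $(u,c)$ is $(k,L)$ or $(a,d)$, then
$$
\int_{\theta_0\le|\theta|\le\pi}\Bigl(1+\frac{|\theta|}{\tau}\Bigr)^2|W_{u,c}(z)|\dd\theta\le C\tau k^{-11}W_{u,c}(t).
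$$
\end{lemma}

\Proof We use the notation of Lemma \ref{CircleLem}. Here $p\asymp1/\tau$ and $up/(u+p)\asymp\nu$. Since $|[c+1]_q|\le2/|1-q|$, there is an absolute $C_0\ge1$ such that $\beta\le C_0\tau/|\theta|$. Thus $\beta\le1/2$ for $|\theta|\ge2C_0\tau$. For smaller $|\theta|$, use
$$
1-\beta^2=p^{-2}\sum_{0\le j,j'\le c}e^{-(j+j')t}\bigl(1-\cos((j-j')\theta)\bigr).
$$
The terms with $j,j'\le1/(2C_0\tau)$ show that $1-\beta^2\ge\gamma\theta^2/\tau^2$. So $1-\beta^2\ge\gamma\nu^{-4/5}$ on the whole range of integration.

Let $B=(u+\beta^2p)/(u+p)$. We obtain $u(1-B)\ge\gamma\nu^{1/5}$, and also $B\le u/p+\beta\le Ck\tau/|\theta|$. For $u\ge16$, it follows that
$$
\frac{|W_{u,c}(z)|}{W_{u,c}(t)}\le B^{u/4}B^4\le e^{-\gamma\nu^{1/5}}\min\Bigl(1,\frac{Ck\tau}{|\theta|}\Bigr)^4 .
$$
The integral is therefore at most $C\tau k^3e^{-\gamma\nu^{1/5}}W_{u,c}(t)$. This suffices, since $\nu\ge\sqrt k/3$.
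\cqfd

\subsection{Near the positive axis}

Let $\mu=(\log W_{k,L})'$ and $V=\mu'(t)$.

\begin{lemma}\label{GaussLem}
We have $V\asymp\nu/\tau^2$. For $|\theta|\le\theta_0$,
$$
W_{k,L}(z)=(1+o(1))\,W_{k,L}(t)\,e^{\ii\theta\mu(t)-V\theta^2/2}.
$$
\end{lemma}

\Proof The product formula gives
$$
\mu'(z)=z^{-2}\sum_{j=1}^k\bigl(\Phi(jz)-\Phi((L+j)z)\bigr).
$$
We show that $V\asymp\nu/\tau^2$, and that $\mu''(z)=O(\nu/\tau^3)$ for $|\theta|\le\theta_0$. The lemma then follows from Taylor's theorem, because $\nu\theta_0^3/\tau^3=\nu^{-1/5}$.

Suppose first that $Lt\le1$. Then $\tau\asymp1/L$ and $\nu\asymp k$, and all arguments of $\Phi$ lie in a fixed compact subset of $\mathcal D$. Since $-\Phi'(x)\asymp x$ for $0\le x\le4$, we have $V\asymp\sum_j((L+j)^2-j^2)\asymp kL^2$. Writing $\Phi(x)=1-x^2\Psi(x)$ with $\Psi$ analytic, we see that $\mu''(z)=O(kL^3)$.

Suppose next that $Lt>1$. Then $\tau\asymp t\asymp|z|$ and $\nu\asymp\min(k,1/t)$. By (\ref{Decay}), both $t^2|\mu'(z)|$ and $t^3|\mu''(z)|$ are at most $C\sum_{j=1}^ke^{-jt/2}\le C\nu$. At $z=t$ every summand is positive, and those with $jt\le1$ are at least $\min_{0\le x\le1}(\Phi(x)-\Phi(x+1))>0$. Hence $V\ge\gamma\nu/t^2$.
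\cqfd

The two terms of $H$ may nearly cancel. We now show that their ratio varies slowly enough for this to do no harm.

\begin{lemma}\label{RatioLem}
Let $R=W_{a,d}/W_{k,L}$. Then $1-R(t)\ge\gamma/k$. For $|\theta|\le\theta_0$,
$$
1-R(z)=(1+o(1))(1-R(t)).
$$
\end{lemma}

\Proof Let $\eta(v,z)=\chi(vz)/v$, which is the derivative of $\log(1-e^{-vz})$ with respect to $v$. By (\ref{GDef}),
$$
\frac{G_{k,L}}{G_{a,L+2}}=\frac{(1-q^{L+1})(1-q^{L+2})}{(1-q^{k-1})(1-q^k)},
\qquad \frac{G_{a,j}}{G_{a,j-1}}=\frac{1-q^{j+a}}{1-q^j}.
$$
Thus $R=e^{-\Lambda}$, where
$$
\Lambda(z)=\sigma z+\int\eta(v,z)\bigl(\rho_+(v)-\rho_-(v)\bigr)\dd v,
$$
and $\rho_\pm$ are the following sums of indicator functions:
$$
\rho_+=\mathbf 1_{[k-1,L+1]}+\mathbf 1_{[k,L+2]}+\sum_{d<j\le L+2}\mathbf 1_{[j,j+a]},
\qquad
\rho_-=\sum_{L+2<j\le d}\mathbf 1_{[j,j+a]}.
$$
Both are supported in $[1,4L]$ and bounded by $k+1$. Moreover,
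$$
\int\rho_+-\int\rho_-=2(L-a)-(d-L-2)a=2\sigma .
$$
Put $A_\pm=\int\eta(v,t)\rho_\pm(v)\dd v$.

We claim that $A_-\le\frac56A_+$. We may assume that $\rho_-\ne0$. Then $d\ge L+3$, and so $2L\ge3a$. In this case $\rho_+$ is supported to the left of $L+2$, with centre of mass $(k+L+1)/2$, while $\rho_-$ is supported to the right of $L+2$. Since $v\eta(v,t)$ is non-increasing in $v$, Jensen's inequality gives
$$
A_+\ge(L+2)\,\eta(L+2,t)\int\frac{\rho_+(v)}{v}\dd v
\ge\frac{2(L+2)}{k+L+1}\,\eta(L+2,t)\int\rho_+\ge\frac65A_- .
$$
This proves the claim, and hence
\begin{equation}\label{LamLow}
\Lambda(t)\ge\sigma t+A_+/6 .
\end{equation}

We deduce that
\begin{equation}\label{LamLow2}
\Lambda(t)\ge\gamma/k\qquad\text{and}\qquad\Lambda(t)\ge\gamma\sigma\tau .
\end{equation}
The first bound is clear if $kt\ge1$. If $kt<1$, it follows from the fact that $\rho_+\ge1$ on $[k,k+1]$. (When $L=a$, use $\sigma>0$ to see that the term $j=k$ is present.) The second bound is clear if $Lt\ge1$. If $Lt<1$, then $\eta(v,t)\ge\gamma/L$ on $[1,4L]$, so that $A_+\ge\gamma\sigma/L$.

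Now let $|\theta|\le\theta_0$. By (\ref{Decay}),
$$
|\Lambda(z)-\Lambda(t)|\le\sigma\theta_0+C\theta_0\int\chi(vt)\bigl(\rho_+(v)+\rho_-(v)\bigr)\dd v .
$$
Split the integral at $v_0=\nu^{1/5}/\tau$. For $v\le v_0$ we have $\theta_0\chi(vt)\le\nu^{-1/5}\eta(v,t)$, so this range contributes $O(\nu^{-1/5}A_+)$. The range $v>v_0$ contributes only if $v_0<4L$, which forces $t\ge\tau/2$. Its contribution is then at most
$$
Ck\,\theta_0\,t^{-1}e^{-v_0t/2}\le Ck\,e^{-\nu^{1/5}/4}=o(1/k).
$$
By (\ref{LamLow}) and (\ref{LamLow2}), we conclude that $|\Lambda(z)-\Lambda(t)|\le\delta\Lambda(t)$ with $\delta=o(1)$. Therefore
$$
|R(z)-R(t)|\le\delta\Lambda(t)e^{-\Lambda(t)/2}\le\delta\bigl(1-e^{-\Lambda(t)}\bigr).
$$
Together with (\ref{LamLow2}), this proves the lemma.
\cqfd

Since $H=(1-R)W_{k,L}$, the last three lemmas show that $H(t)>0$, and that
\begin{gather}
H(z)=(1+o(1))\,H(t)\,e^{\ii\theta\mu(t)-V\theta^2/2}\qquad\text{for }|\theta|\le\theta_0,\label{Major}\\
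\int_{\theta_0\le|\theta|\le\pi}\Bigl(1+\frac{|\theta|}{\tau}\Bigr)^2|H(z)|\dd\theta\le C\tau k^{-10}H(t).\label{Minor}
\end{gather}
For (\ref{Minor}), we have used $W_{a,d}(t)\le W_{k,L}(t)\le CkH(t)$. Note also that $V\theta_0^2\asymp\nu^{1/5}\to\infty$.

\subsection{Two contours}

\begin{theorem}\label{LargeThm}
There is an absolute constant $k_0$ such that $F_{k,L,d}$ is non-negative and unimodal for every admissible triple with $k\ge k_0$, $L\ge k-2$ and $\sigma\ge2$.
\end{theorem}

\Proof Replacing $d$ by $d+4$ lowers $\sigma$ by $2a$. By Lemma \ref{ShiftLem}, it does not lower the right side of (\ref{Goal}). So we may assume (\ref{Range}). By Lemma \ref{SmallLem}, we may also assume that $L<w\le kL/2$.

Let $\ell=kL+1-2w$, so that $1\le\ell<kL$. Let $E=P_{k,L}(w)-P_{a,d}(w-\sigma)$. This is the coefficient of $q^w$ in $(1-q)F_{k,L,d}$, so that for any $t$,
\begin{equation}\label{Cauchy}
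E=\frac1\pi\int_{-\pi}^{\pi}\sinh(z/2)\,H(z)\,e^{-\ell z/2}\dd\theta .
\end{equation}
We show that $E>0$.

\medskip\noindent{\it First contour: $\ell\le L\sqrt k$.} Take $t=0$, so that $\tau=1/L$, $\mu(0)=0$ and $V\asymp kL^2$. Since $H$ is even, (\ref{Cauchy}) becomes
$$
E=\frac1\pi\int_{-\pi}^{\pi}\sin(\theta/2)\sin(\ell\theta/2)\,H(\ii\theta)\dd\theta .
$$
The product of sines has modulus at most $\ell\theta^2/4$. By (\ref{Minor}), the range $|\theta|\ge\theta_0$ contributes $O(\ell L^{-3}k^{-10}H(0))$, which is $o(\ell V^{-3/2}H(0))$. By (\ref{Major}),
\begin{align*}
E&=\frac{H(0)}{2\pi}\Bigl(\int_{-\infty}^{\infty}\theta\sin(\ell\theta/2)\,e^{-V\theta^2/2}\dd\theta+o(\ell V^{-3/2})\Bigr)\\
&=\frac{\ell H(0)}{2\sqrt{2\pi}\,V^{3/2}}\Bigl(e^{-\ell^2/(8V)}+o(1)\Bigr).
\end{align*}
As $\ell^2/V$ is bounded, $E>0$ for large $k$.

\medskip\noindent{\it Second contour: $\ell>L\sqrt k$.} Since $\mu(0)=0$ and $\mu(t)\to kL/2$ as $t\to\infty$, we can choose $t>0$ with $\mu(t)=\ell/2$. Then
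$$
k-2<w-\frac12=\sum_{j=1}^k\Bigl(\frac{j}{e^{jt}-1}-\frac{L+j}{e^{(L+j)t}-1}\Bigr)
\le\frac1{t^2}\int_0^\infty\chi(x)\dd x=\frac{\pi^2}{6t^2}.
$$
So $t\le2k^{-1/2}$, and our estimates apply.

We also have $t\sqrt V\ge\gamma$. If $Lt>1$, this holds because $t\sqrt V\asymp\sqrt\nu$. If $Lt\le1$, then $\mu'\asymp kL^2$ on $[0,t]$, and it follows from $L\sqrt k/2<\mu(t)\le CkL^2t$.

By (\ref{Minor}), the range $|\theta|\ge\theta_0$ contributes $O(\tau^2k^{-10})H(t)e^{-\ell t/2}$ to (\ref{Cauchy}). Here $\tau^2k^{-10}=o(t/\sqrt V)$, because $t/\sqrt V\ge\gamma/V\ge\gamma\tau^2/k$. On the remaining range we use (\ref{Major}) and $\sinh(z/2)=(1+o(1))z/2$. Since $t+V^{-1/2}=O(t)$, this gives
\begin{align*}
E&=\frac{H(t)e^{-\ell t/2}}{2\pi}\Bigl(\int_{-\infty}^{\infty}(t+\ii\theta)\,e^{-V\theta^2/2}\dd\theta+o(t/\sqrt V)\Bigr)\\
&=(1+o(1))\,\frac{t\,H(t)\,e^{-\ell t/2}}{\sqrt{2\pi V}} .
\end{align*}
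Again $E>0$ for large $k$.
\cqfd

\section{The Reiner--Stanton conjecture}\label{RSSec}

\begin{corollary}\label{FiniteCor}
The polynomial $F_{k,L,d}$ is non-negative and unimodal for all but finitely many admissible triples with $L\ge k-2$ and $\sigma\ge2$.
\end{corollary}

\Proof Theorem \ref{LargeThm} leaves finitely many $k$. For each of them, Theorem \ref{FixedThm} leaves finitely many $L$. Finally, $0\le d\le kL/(k-2)$.
\cqfd

To cover the boundary cases of Conjecture \ref{RSConj}, we quote three results.
\begin{itemize}
\item[(a)] Conjecture \ref{RSConj} holds for $r=1$ \cite[Theorem 1]{rs}.
\item[(b)] For $k\le5$, its only exception is $(k,L,r)=(3,3,0)$ \cite{sz}.
\item[(c)] If $k\ge a\ge1$ and $j\ge1$, then there is an $SL_2$-equivariant surjection
$$
\mathrm{Sym}^k\mathrm{Sym}^{ja}\,\mathbb C^2\longrightarrow\mathrm{Sym}^{jk}\mathrm{Sym}^a\,\mathbb C^2 .
$$
Hence $G_{k,ja}-G_{a,jk}$ is non-negative and unimodal. This is \cite[Theorem 1.4]{rswy}, as stated in \cite[Theorem 1.1]{ggs}.
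\end{itemize}

\begin{theorem}\label{RSThm}
Conjecture \ref{RSConj} holds for all $L$ and $r$ once $k\ge\max(k_0,6)$. It fails for only finitely many triples $(k,L,r)$.
\end{theorem}

\Proof First let $r=0$. The difference is then $G_{k,L}-q^{k+L-2}G_{k-2,L-2}$, which is symmetric in $k$ and $L$. So we may assume that $k\le L$. If $k\le5$, then (b) applies. If $k\ge6$, then (a) gives (\ref{Goal}) for $d=L+2$, and Lemma \ref{ShiftLem} gives it for $d=L-2$. Thus $(3,3,0)$ is the only exception with $r=0$.

Now let $r\ge1$. By (b), we may assume that $k\ge6$. We have $L\ge k-2$, and $\sigma$ is even because $k+L$ is. If $\sigma=0$, then $L=(2r-1)(k-2)$ and $d=(2r-1)k$, so that (c) applies. If $\sigma\ge2$, the two assertions follow from Theorem \ref{LargeThm} and Corollary \ref{FiniteCor}.
\cqfd

\end{document}
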